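# Complete and uniform asymptotics for the partition function of the collapsed interacting partially directed self-avoiding walk

Claude

*Autonomous unpublished manuscript*

**Abstract.** Legrand and Pétrélis found the leading asymptotics of the partition function of the interacting partially directed self-avoiding walk (IPDSAW) at fixed $\beta>\beta_c$. We prove an expansion to all orders, with the leading constants and the first correction in closed form. We also prove a formula of Hardy–Ramanujan type with relative error $O(e^{-c\sqrt L})$, and a single asymptotic formula that holds uniformly down to, and including, the critical point.

## 1. Introduction and results

A configuration of length $L$ is a sequence $\ell\in\mathbb Z^n$, $n\ge1$, with $\sum_i(|\ell_i|+1)=L$. Set
$$H(\ell)=\sum_{i<n}\min(|\ell_i|,|\ell_{i+1}|)\mathbf 1_{\{\ell_i\ell_{i+1}<0\}},\qquad Z_{L,\beta}=\sum_\ell e^{\beta H(\ell)},\qquad \widetilde Z_L=e^{-\beta L}Z_{L,\beta}.$$

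### Previous results

The best known result in the collapsed phase is due to Legrand and Pétrélis [LP]. For each fixed $\beta>\beta_c$,
$$\widetilde Z_L=K_\beta L^{-3/4}e^{\widetilde{\mathcal G}(a_\beta)\sqrt L}\,(1+o(1)),\tag{1.1}$$
with constants defined through a variational problem. This proved a conjecture of [OPB1, G] and sharpened the bounds of [CNP]. Angot, Pétrélis and Poisat [APP] extended (1.1) to a model with an attractive wall, again at fixed parameters and with error $o(1)$. At $\beta_c$, Carmona and Pétrélis [CP] proved that $\widetilde Z_L\sim cL^{-2/3}$.

The generating function is known to be a ratio of $q$-Bessel functions, with an Airy scaling form near $\beta_c$ [OPB2, P, OP]. From that scaling form, Brak and Owczarek [BO] derived a finite-size scaling function for the window $\beta-\beta_c=O(L^{-2/3})$.

### Notation

Put
$$y=e^{-\beta/2},\quad b=y^{-1}+y,\quad \sigma=y^{-1}-y,\quad \tau=y^2\sigma,\quad \gamma=-\log(y\tau),\quad \kappa=b-\tau-2.$$
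Then $\kappa=(1-y)(1-y-y^2-y^3)/y$. As a function of $\beta>0$, it has a simple zero at $\beta_c$ and the sign of $\beta-\beta_c$.

For $\beta\ge\beta_c$, define $\zeta,\xi\ge0$ by $2\cosh\zeta=b-\tau$ and $\tau e^\xi=b-2$. Let
$$\Psi(k)=\operatorname{Li}_2(ye^k)-\operatorname{Li}_2(ye^{-k}),\qquad A=2\gamma\zeta-2\Psi(\zeta),\qquad \Lambda=\sqrt{AL}.$$
Since $\Psi'(k)=-\log\big(y(b-2\cosh k)\big)$, we have
$$A=2\int_0^\zeta\log\frac{b-2\cosh k}{\tau}\,dk=\frac{4\kappa^{3/2}}{3\tau}(1+O(\kappa)).\tag{1.2}$$
Throughout, $B>\beta_c$ is fixed and arbitrary. On $(\beta_c,B]$ we have $\xi\asymp\kappa\asymp\zeta^2$ and $A\asymp\zeta^3$.

### New results

**Theorem 1 (expansion to all orders).** There are functions $\alpha_r(\beta)$, bounded on $(\beta_c,B]$, with the following property. For all $N\ge1$ and $\varepsilon>0$, uniformly in $\beta_c+L^{-2/3+\varepsilon}\le\beta\le B$,
$$\widetilde Z_L=\frac{\sinh(\beta/2)\,e^{2\zeta}A^{1/4}}{\sqrt\pi\,\sinh\zeta}\;\frac{e^{-2\sqrt{AL}}}{L^{3/4}}\left(1+\sum_{r=1}^{N-1}\frac{\alpha_r}{(AL)^{r/2}}+O\big((AL)^{-N/2}\big)\right).$$
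With $T=\coth\zeta$, the first coefficient is
$$\alpha_1=\frac3{16}+\frac A{12}\left(\frac{\tau\,(7T^2+12T-21)}{2\sinh\zeta}-T\right).$$

In particular, $\widetilde{\mathcal G}(a_\beta)=-2\sqrt A$ in (1.1), and $K_\beta$ is the first fraction above.

The next theorem goes beyond all orders. For $s\in\mathbb C$ and $x\in\mathbb Z$, let $d_x=b-\tau e^{(x+1)s}$. Define $P_x=P_x(s)$ by
$$P_0=1,\qquad P_1=d_0/2,\qquad P_{x+1}+P_{x-1}=d_xP_x\quad(x\ge1).\tag{1.3}$$
For $\operatorname{Re}s>0$ and $p=e^{-s}$, define $\phi_n=\phi_n(s)$ by
$$\phi(z)=\prod_{j\ge0}\frac{1-yp^{j+1}/z}{1-yp^jz}=\sum_{n\in\mathbb Z}\phi_nz^n,\qquad 0<|z|<1/y.\tag{1.4}$$

**Theorem 2 (exponentially accurate formula).** For integers $M\ge\gamma/\xi$, put $j_M=\lfloor \xi M/\gamma\rfloor-1$ and
$$c_M=\frac{1-e^{-\beta}}{2M}\left(\frac{\phi_{M-1-j_M}(\gamma/M)}{P_{j_M}(\gamma/M)}\right)^2 .$$
These numbers do not depend on $L$. There is $c>0$ such that, uniformly in the range of Theorem 1,
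$$\widetilde Z_L=\big(1+O(e^{-c\sqrt{AL}})\big)\sum_{M\ge\gamma/\xi}c_M\,\big(e^{-\beta}-e^{-2\beta}\big)^{L/M}.$$

Let $a_k'<0$ be the zeros of $\mathrm{Ai}'$, and let $\mathcal N=\mathrm{Ai}'^2+\mathrm{Bi}'^2$. For real $\lambda$, define
$$\Phi(\lambda)=\frac1{\pi^2}\int_0^\infty\frac{e^{-t}\,t^{-1/3}}{\mathcal N(\lambda t^{-2/3})}\,dt+\mathbf 1_{\{\lambda<0\}}\frac{3|\lambda|}2\sum_{k\ge1}\frac{\exp\big(|\lambda/a_k'|^{3/2}\big)}{|a_k'|^3}.$$

**Theorem 3 (uniformity through the critical point).**

(a) Fix $C_0>0$. Uniformly for $-C_0L^{-2/3}\le\kappa\le L^{-1/2}$,
$$\widetilde Z_L=\frac{\sinh(\beta/2)}{\tau^{1/3}L^{2/3}}\;\Phi\big(\kappa(L/\tau)^{2/3}\big)\big(1+O(L^{-2/15})\big).$$

(b) Uniformly for all $\beta\in[\beta_c,B]$, with the prefactor defined by continuity at $\beta_c$,
$$\widetilde Z_L=\frac{\sinh(\beta/2)\,e^{2\zeta}\,(3A/4)^{1/3}}{L^{2/3}\,\sinh\zeta}\;\Phi\big((3AL/4)^{2/3}\big)\big(1+O(L^{-1/8})\big).$$

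The scaling form for bounded $\lambda$ goes back to [BO]. What is new in Theorem 3 is a power-saving relative error that stays valid for unbounded $\lambda$, where $\Phi$ is exponentially small. Part (b) contains both (1.1) and the critical asymptotics of [CP]. The error exponents are not optimized.

**Corollary 4.** For $\beta\in(\beta_c,B]$ with $AL\ge1$, formula (1.1) holds uniformly with $o(1)$ replaced by $O((AL)^{-1/2})$. So it is valid whenever $(\beta-\beta_c)L^{2/3}\to\infty$. It fails whenever $(\beta-\beta_c)L^{2/3}\to0$.

**Method.** We write the generating function as a sum of positive terms indexed by a height. The sum over the relevant heights is approximated by the Green function of a difference operator on $\mathbb Z$. This operator can be diagonalized exactly outside the disc of convergence, and its poles give Theorem 2. Near $\beta_c$ we compare with the Airy equation instead, and use a conserved flux to control the exponentially small imaginary part.

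The proofs do not use (1.1). Standard facts about Airy and Bessel functions are taken from [DLMF, Chapters 9 and 10]. Constants $c,C$ depend only on $B,\varepsilon,N,C_0$, and $L$ is large.

## 2. The generating function

We write $q=e^s$, and display arguments in terms of $s$. Following [NP], put $X_i=(-1)^i\ell_i$ and $X_0=X_{n+1}=0$. Then $H=L-n-\frac12\sum_{i=0}^n|X_{i+1}-X_i|$.

On $\ell^2(\mathbb Z)$, let $\mathsf K(x,x')=y^{|x-x'|}$, and let $\mathsf V$ be multiplication by $y^2q^{|x|+1}$. Then
$$F:=1+\sum_{L\ge1}\widetilde Z_Lq^L=g_*(0),\qquad g_*=\sum_{n\ge0}\mathsf K(\mathsf V\mathsf K)^n\delta_0 .\tag{2.1}$$
The series converges for small $q$. If $\beta>\beta_c$ it converges for $|q|\le1$, because $y^2\|\mathsf K\|=\tau/(b-2)<1$.

We have $\sigma\mathsf K^{-1}f(x)=bf(x)-f(x+1)-f(x-1)$. Hence the even function $g_*$ solves the recurrence (1.3) for $x\ge1$, and $d_0g_*(0)-2g_*(1)=\sigma$.

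Define
$$R_x=\frac{P_{x+1}}{P_x},\qquad D_x=\frac{\sigma}{2P_xP_{x+1}},\qquad F_m=\sum_{0\le x<m}D_x .$$
For any solution $g$ of the recurrence, the Wronskian $P_{x+1}g(x)-P_xg(x+1)$ equals $\frac12(d_0g(0)-2g(1))$. Dividing by $P_xP_{x+1}$ and summing gives
$$\frac{g(m)}{P_m}=g(0)-\frac{d_0g(0)-2g(1)}{\sigma}\,F_m .\tag{2.2}$$

We have $R_0=d_0/2$ and $R_x=d_x-1/R_{x-1}$. By induction, $1/R_x$ has nonnegative Taylor coefficients in $q$, and so does $D_x$. For small $q$ we have $|R_x|\ge1$ for all $x$. So (2.2) with $g=g_*$ gives $F_m\to F$ near $q=0$. Therefore
$$\widetilde Z_L=\sum_{x\ge0}[q^L]D_x,\qquad [q^L]D_x\ge0.\tag{2.3}$$

Let $J_m$ be the tridiagonal matrix indexed by $0,\dots,m-1$, with diagonal $(d_0/2,d_1,\dots,d_{m-1})$ and off-diagonal entries $-1$. Then $\det J_m=P_m$ and, as rational functions of $q$,
$$J_m^{-1}(i,j)=P_iP_j\sum_{\max(i,j)\le x<m}\frac1{P_xP_{x+1}}.\tag{2.4}$$
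With $f(m)=0$, and with a prime meaning that the term $x=0$ is halved,
$$\langle f,J_mf\rangle=\sum_{x<m}|f(x+1)-f(x)|^2+{\sum_{x<m}}'\,(d_x-2)|f(x)|^2.\tag{2.5}$$

Finally, for $|\theta|\le\pi$ and any set $I$ of $l\ge2$ consecutive integers,
$$\sum_{x\in I}(1-\cos x\theta)\ge l-\left|\frac{\sin(l\theta/2)}{\sin(\theta/2)}\right|\ge c\,l\min(1,l^2\theta^2).\tag{2.6}$$

## 3. Two lower bounds

In Sections 3–5 we assume $\beta\in(\beta_c,B]$.

**Lemma 5.** If $\operatorname{Re}s\le\xi/(x+1)$, then $\operatorname{Re}R_j\ge1$ for $j\le x$, and
$$|P_x|^2\ge c\,e^{A(x+1)/\xi},\qquad |D_x|\le Ce^{-A(x+1)/\xi}.$$

*Proof.* Let $u=\xi/(x+1)$. For $t\le\xi$, define $\hat\zeta(t)\ge0$ by $2\cosh\hat\zeta(t)=b-\tau e^t$. This function is decreasing, and $2\int_0^\xi\hat\zeta=A$ by (1.2).

Put $\zeta_j=\hat\zeta((j+1)u)$ and $S_j=\zeta_0+\dots+\zeta_{j-1}$. For $1\le j\le x$ we have $0\le S_{j-1}\le S_j-\zeta_j$. Hence
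$$\cosh S_{j+1}+\cosh S_{j-1}\le2\cosh\zeta_j\cosh S_j=d_j(u)\cosh S_j .$$
Since $R_0(u)=\cosh S_1$, induction gives $R_j(u)\ge\cosh S_{j+1}/\cosh S_j\ge1$. Thus $P_x(u)\ge\cosh S_x$. Comparing the sum with an integral gives $S_x\ge A/(2u)-\zeta$.

For $\operatorname{Re}s\le u$ we have $\operatorname{Re}d_j(s)\ge d_j(u)$. Also $\operatorname{Re}(1/R)\le1/\operatorname{Re}R$ when $\operatorname{Re}R>0$. A second induction gives $\operatorname{Re}R_j(s)\ge R_j(u)$. ∎

**Lemma 6.** Fix $\delta>0$. There is $c=c(\delta,B)>0$ such that, for $0\le u\le\xi/(m+1)$ and $\delta\xi/m\le|\theta|\le\pi$,
$$|P_m(u+i\theta)|\ge c\,e^{cm\sqrt\xi}\,P_m(u).$$

*Proof.* The last induction gives, more precisely,
$$\operatorname{Re}R_x(u+i\theta)\ge R_x(u)+\tfrac\tau2\big(1-\cos((x+1)\theta)\big).$$
So we may assume that $m\sqrt\xi$ is large. Since $R_x(u)\le b$, this inequality and (2.6) settle the case $|\theta|\ge1/m$.

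By symmetry it remains to treat $\delta\xi/m\le\theta\le1/m$. Here $J_m(u+i\theta)=J+X-iY$, where $J=J_m(u)$ is positive definite. The matrices $X,Y$ are diagonal, with $0\le X\le Y$ and $Y_{xx}\ge c\xi$ for $x\ge m/2$. Let $\mu_r$ be the eigenvalues of $(J+X)^{-1/2}Y(J+X)^{-1/2}$. Then
$$|P_m(u+i\theta)|=\det(J+X)\prod_r(1+\mu_r^2)^{1/2}\ge P_m(u)\prod_r(1+\mu_r^2)^{1/2}.$$

Consider the span of the first $\lfloor cm\sqrt\xi\rfloor$ Dirichlet sine modes of the interval $[m/2,m)$. For $f$ in this space, (2.5) and $d_x(u)-2\le\kappa$ give $\langle f,Jf\rangle\le C\xi\|f\|^2$. Hence $\langle f,(J+X)f\rangle\le C\langle f,Yf\rangle$. By the min–max principle, at least $\lfloor cm\sqrt\xi\rfloor$ of the $\mu_r$ are at least $1/C$. ∎

## 4. The residue formula

In Sections 4 and 5 we work in the range of Theorem 1, so that $\Lambda\ge cL^{3\varepsilon/4}$. Call a quantity *negligible* if it is $O(e^{-(2+c)\Lambda})$ for some $c>0$. This notion is unaffected by factors $L^C$.

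**Proposition 7.** The difference $\widetilde Z_L-\sum_Mc_Me^{-\gamma L/M}$ is negligible.

### Step 1: an explicit Green function

The $\phi_n$ are Hahn–Exton $q$-Bessel functions. The second identity in (4.1) below is the Hansen–Lommel relation of Koornwinder and Swarttouw [KS].

Directly from (1.4),
$$(b-z-z^{-1})\phi(z)=y^{-1}\phi(pz),\qquad \phi(z)\phi(p/z)=1.$$
Taking coefficients gives
$$b\phi_n-\phi_{n-1}-\phi_{n+1}=y^{-1}p^n\phi_n,\qquad \sum_np^n\phi_n\phi_{n+j}=\delta_{j0}.\tag{4.1}$$
Expanding the logarithms in (1.4) gives, for $|\operatorname{Re}k|<\beta/2$,
$$\log\phi(e^{k-s/2})=\Psi_s(k):=\sum_{r\ge1}\frac{y^r\sinh rk}{r\sinh(rs/2)}.\tag{4.2}$$

Let $\mathcal Jf(x)=d_xf(x)-f(x+1)-f(x-1)$ on all of $\mathbb Z$, and let $e_M(x)=\phi_{M-1-x}$. By (4.1),
$$\mathcal Je_M(x)=y^{-1}p^{M-1-x}(1-e^{Ms-\gamma})\,e_M(x).\tag{4.3}$$
Consequently the symmetric kernel
$$G(x,x')=y\sum_{M\in\mathbb Z}\frac{e_M(x)e_M(x')}{1-e^{Ms-\gamma}}\tag{4.4}$$
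satisfies $\mathcal JG(\cdot,x')=\delta_{x'}$.

The series $\sum|\phi_n|$ converges locally uniformly in $\operatorname{Re}s>0$. So $G$ is meromorphic there, with poles only at the points $(\gamma+2\pi i\nu)/M$, where $M\ge1$ and $\nu\in\mathbb Z$. Away from these points, $G(x,x')\to0$ as $x\to\pm\infty$.

### Step 2: localization

The function $\varphi(u)=A/u+Lu$ has its minimum $2\Lambda$ at $s_*=\sqrt{A/L}$. For each fixed $\eta>0$,
$$\varphi(u)\ge(2+c)\Lambda+cA/u\qquad\text{if }|u/s_*-1|\ge\eta/2.\tag{4.5}$$

Fix a small $\eta_0>0$, depending only on $B$. Let $\eta\le1/10$, to be chosen below. Let $s_\pm$ be the points of $\gamma/(\mathbb Z+\frac12)$ closest to $(1\pm\eta)s_*$. Put
$$m=\lfloor\xi/s_+\rfloor-1,\qquad n=\lfloor\xi/s_-\rfloor-1,\qquad \mathcal R=\{s_-\le\operatorname{Re}s\le s_+,\ |\operatorname{Im}s|\le\eta_0s_*\}.$$
Then $m\sqrt\xi\asymp n\sqrt\xi\asymp\Lambda$. Since $\eta_0$ is small, all poles of $G$ in $\mathcal R$ are real.

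By Lemma 5, in the strip $s_-\le\operatorname{Re}s\le s_+$,
$$|P_m|\ge e^{\Lambda/3},\qquad |P_m^{-2}e^{-sL}|\le Ce^{-A/s_+-Ls_-}\le Ce^{-(2-3\eta)\Lambda}.\tag{4.6}$$
When $\eta_0s_*\le|\operatorname{Im}s|\le\pi$, Lemma 6 improves the last bound by a factor $Ce^{-c_0\Lambda}$, with $c_0$ independent of $\eta$. Fix $\eta<c_0/3$. Then
$$P_m^{-2}e^{-sL}\ \text{ is negligible in the strip when }\ \eta_0s_*\le|\operatorname{Im}s|\le\pi.\tag{4.7}$$

Lemma 5 and Cauchy's estimate give $[q^L]D_x\le Ce^{-\varphi(\xi/(x+1))}$. By (4.5), the terms of (2.3) with $x\notin[m,n)$ have a negligible sum.

For the remaining terms, apply Cauchy's formula on $|q|=e^{s_-}$, where $|F_n-F_m|\le Cn|P_m|^{-2}$. Let $\mathcal L$ be the left side of $\mathcal R$, oriented upwards. By (4.7),
$$\widetilde Z_L=\frac1{2\pi i}\int_{\mathcal L}(F_n-F_m)\,e^{-sL}\,ds+\text{negligible}.\tag{4.8}$$

### Step 3: bounds on the Green function

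Let either $j=m$ and $s\in\partial\mathcal R$, or $j=n$ and $s\in\mathcal L$. Write $s=u+i\theta$.

We have $|d_x|\ge2$ for $x\le j$, and $d_x\to b>2$ as $x\to-\infty$. So, up to a scalar, there is a unique nonzero solution $f$ of $\mathcal Jf=0$ that tends to $0$ at $-\infty$. On $(-\infty,j+1]$ its modulus is convex, hence nondecreasing and nowhere zero.

Thus $\rho_x=f(x+1)/f(x)$ satisfies $|\rho_x|\ge1$ for $x\le j$. Moreover $|\rho_0-R_0|\le C$, and
$$\rho_x-R_x=\frac{\rho_{x-1}-R_{x-1}}{\rho_{x-1}R_{x-1}}.$$
By (4.6),
$$|\rho_x-R_x|\le C/|P_x|\le Ce^{-\Lambda/3}\qquad(m\le x\le j).\tag{4.9}$$
By the uniqueness of $f$, we also have $G(x,j)=G(j,j)f(x)/f(j)$ for $x\le j$.

We claim that
$$|G(j,j)|\le L^C.\tag{4.10}$$
By conjugation we may take $\theta\ge0$.

*Case $\theta\le s_*^2$.* Here $u=s_\pm$, so $|Mu-\gamma|\ge u/2$ for every $M$. Hence $|1-e^{Ms-\gamma}|\ge cu\,e^{Mu}$.

Also $|\operatorname{Im}(1/\sinh(rs/2))|\le C\theta/u^2\le C$. By (4.2) with $k$ imaginary, $|\phi|\le C$ on the circle $|z|=e^{-u/2}$. Parseval's identity then gives $\sum_r|\phi_r|^2e^{-ru}\le C$. So (4.4) yields $|G(j,j)|\le C/u$.

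*Case $s_*^2\le\theta\le\eta_0s_*$.* Put $g=G(\cdot,j)$ and $w_x=\operatorname{Im}\big(g(x+1)\overline{g(x)}\big)$. For $x>j$,
$$w_x-w_{x-1}=|g(x)|^2\operatorname{Im}d_x .$$
Let $x_0=\lfloor1/\theta\rfloor$. Then $\operatorname{Im}d_x\le0$ for $0\le x\le x_0$. Since $\eta_0$ is small, we also have
$$x_0>j,\qquad \operatorname{Im}d_{x_0}\le-1,\qquad |d_x|\ge2\ \text{ for }x\ge x_0.$$
On $[x_0,\infty)$ the function $|g|$ is convex and tends to $0$, so $|w_{x_0}|\le|g(x_0)|^2$. It follows that $w_j\ge w_{x_0}+|g(x_0)|^2\ge0$.

By induction, $\operatorname{Im}R_j\le\operatorname{Im}d_j\le-c\theta$. If $g(j)\ne0$, then
$$\operatorname{Im}\frac1{g(j)}=\operatorname{Im}\Big(\rho_j-\frac{g(j+1)}{g(j)}\Big)\le-c\theta+Ce^{-\Lambda/3}\le-c's_*^2 .$$
This proves (4.10).

### Step 4: moving the contour

On $\mathcal L$, the Wronskian $f(x+1)G(x,m)-f(x)G(x+1,m)$ equals $f(m)$ for $x\ge m$. Divide by $f(x)f(x+1)$, sum over $x$, and use $G(n,m)=G(n,n)f(m)/f(n)$. This gives
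$$\sum_{m\le x<n}\frac1{f(x)f(x+1)}=\frac{G(m,m)}{f(m)^2}-\frac{G(n,n)}{f(n)^2}.$$
Normalize $f(m)=P_m$. By (4.9), $f(x)=P_x(1+O(ne^{-\Lambda/3}))$ for $m\le x\le n$. With (4.10) we obtain, on $\mathcal L$,
$$F_n-F_m=\frac{\sigma G(m,m)}{2P_m^2}-\frac{\sigma G(n,n)}{2P_n^2}+O\big(L^Ce^{-\Lambda/3}|P_m|^{-2}\big).$$

Insert this into (4.8). The error term contributes a negligible amount, by (4.6). The second term contributes $O(L^Ce^{-\varphi(s_-)})$, by Lemma 5, and this is negligible too.

For the first term, move the contour across $\mathcal R$. The horizontal sides are negligible by (4.7) and (4.10). The right side contributes $O(L^Ce^{-\varphi(s_+)})$. The residues are read off from (4.4), and we get
$$\widetilde Z_L=\sum_{s_-<\gamma/M<s_+}\frac{\sigma y}{2M}\left(\frac{e_M(m)}{P_m}\right)^2\bigg|_{s=\gamma/M}e^{-\gamma L/M}+\text{negligible}.\tag{4.11}$$

Now let $s=\gamma/M\le\xi$. Then $\mathcal Je_M=0$ by (4.3). So (2.2) gives
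$$\frac{e_M(j)}{P_j}=e_M(0)+\frac{e_M(1)-e_M(-1)}{\sigma}F_j\qquad(0\le j\le j_M).\tag{4.12}$$
By (4.2), $\operatorname{Re}\Psi_s(\zeta+i\omega)\le\Psi_s(\zeta)\le\Psi(\zeta)/s$ for real $\omega$. Cauchy's estimate therefore gives $|e_M(x)|\le Ce^{-A/(2s)}$ for $|x|\le1$.

By Lemma 5, $F_{j_M}\le C/\zeta$. If $s_-<s<s_+$, the same lemma gives $0\le F_{j_M}-F_m\le L^Ce^{-\Lambda/2}$. So we may replace $m$ by $j_M$ in (4.11). Since $\sigma y=1-e^{-\beta}$, the summand becomes $c_Me^{-\gamma L/M}$.

Finally, $c_M\le C\zeta^{-2}e^{-AM/\gamma}$ for all $M\ge\gamma/\xi$. By (4.5), the terms missing from (4.11) have a negligible sum. This proves Proposition 7. ∎

## 5. Proofs of Theorems 1 and 2

Let $s=\gamma/M\in(s_-,s_+)$ and $j=j_M$. Put $h=s/A\asymp1/\Lambda$ and $\mu=\tau/(2\sinh\zeta)$.

**Expansion of $F_j$.** On the disc $|s|\le\xi/(x+1)$, the function $D_x$ is analytic and bounded as in Lemma 5. For $x<j$, the Schwarz lemma shows that $D_x(s)$ differs from its Taylor polynomial of degree $N-1$ by at most
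$$C\big(s(x+1)/\xi\big)^Ne^{-A(x+1)/\xi}.$$
For $x\ge j$ we have $s(x+1)/\xi\ge\frac12$, so the Taylor polynomial itself obeys this bound. Summing over $x$ gives
$$F_j(s)=\sum_{r<N}f_rs^r+O(\zeta^{-1}h^N),\qquad f_r=O(\zeta^{-1}A^{-r}),\tag{5.1}$$
where $r!f_r$ is the $r$-th left derivative of $F$ at $s=0$.

At $s=0$ we have $g_*(x)=\sigma e^{-\zeta|x|}/(2\sinh\zeta)$. Differentiating the positive series (2.1) gives
$$f_0=\frac{\sigma}{2\sinh\zeta},\qquad f_1=y^2\sum_x(|x|+1)g_*(x)^2=f_0\,\frac{\mu(T^2+2T-1)}2 .$$

**Expansion of $c_M$.** By (4.12) and (4.2), with $k=\zeta+i\omega$,
$$\frac{e_M(j)}{P_j}=\frac{e^{\gamma/2}}{2\pi}\int_{-\pi}^{\pi}e^{(\Psi(k)-\gamma k)/s}\,\mathcal A(k,s)\,d\omega,$$
where
$$\mathcal A(k,s)=e^{k-s/2+\Psi_s(k)-\Psi(k)/s}\Big(1+\frac{2F_j}\sigma\sinh(k-s/2)\Big).$$
Since $ye^\zeta\le1-c$, formula (4.2) gives a uniform expansion to all orders,
$$\Psi_s-\Psi/s=-s\Psi''/24+\cdots .$$
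Also $\Psi'(\zeta)=\gamma$ and $\Psi''(\zeta)=1/\mu$. The series $\Psi(k)=2\sum_r y^rr^{-2}\sinh rk$ shows that
$$\operatorname{Re}\Psi(\zeta+i\omega)\le\Psi(\zeta)-c\zeta\omega^2\qquad(|\omega|\le\pi).$$

To see that Laplace's method is uniform as $\zeta\to0$, put $\omega=\zeta t$ and write the exponent as $-A/(2s)+\psi(t)/h$. The following hold uniformly in $\beta$.

- The function $\psi$ is analytic and bounded in a fixed disc about $0$, because $\Psi''(k)=O(|k|)$.
- We have $\psi(0)=\psi'(0)=0$, and $\operatorname{Re}\psi(t)\le-ct^2$ on the whole interval of integration.
- The amplitude is $O(1+|t|)$ on that interval. By (5.1), on the disc it has an expansion in powers of $h$ with bounded analytic coefficients.

Laplace's method therefore gives a uniform expansion to all orders in $h$, with bounded coefficients:
$$\frac{e_M(j)}{P_j}=2e^{\zeta+\gamma/2}\sqrt{\frac{\mu s}{2\pi}}\;e^{-A/(2s)}\,(1+\epsilon_1s+\cdots).$$

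To compute $\epsilon_1$, write $\mathcal A=\mathcal A_0+s\mathcal A_1+\cdots$, so that $\mathcal A_0=e^k(1+\sinh k/\sinh\zeta)$. The usual formula for the first correction, evaluated at $k=\zeta$, is
$$\epsilon_1=\frac{\mathcal A_1}{\mathcal A_0}-\frac{\mu\mathcal A_0''}{2\mathcal A_0}+\frac{\mu^2\Psi'''\mathcal A_0'}{2\mathcal A_0}+\frac{\mu^2\Psi''''}8-\frac{5\mu^3(\Psi''')^2}{24}.$$
Here
$$\Psi'''=\frac T\mu+\frac1{\mu^2},\qquad \Psi''''=\frac1\mu+\frac{3T}{\mu^2}+\frac2{\mu^3},\qquad \frac{\mathcal A_0'}{\mathcal A_0}=1+\frac T2,\qquad \frac{\mathcal A_0''}{\mathcal A_0}=\frac32+T,$$
$$\frac{\mathcal A_1}{\mathcal A_0}=-\frac12-\frac1{24\mu}-\frac T4+\frac{\mu(T^2+2T-1)}4 .$$
Substituting gives $24\epsilon_1=\mu(7T^2+12T-21)-T$.

Squaring, and using $e^\gamma=1/(y\tau)$, we obtain
$$c_M=\frac{\sigma e^{2\zeta}}{2\pi\sinh\zeta}\,\frac{\gamma}{M^2}\,e^{-A/s}\Big(\sum_{r<N}\varrho_r(s/A)^r+O(\Lambda^{-N})\Big).\tag{5.2}$$
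The $\varrho_r$ are bounded, with $\varrho_0=1$ and $\varrho_1=2A\epsilon_1$.

**Summation over $M$.** For real $M>0$, let
$$\chi_r(M)=\frac{\gamma}{M^2}\Big(\frac{\gamma}{AM}\Big)^re^{-AM/\gamma-\gamma L/M}.$$
Extended by zero to $M\le0$, this is a Schwartz function. By (4.5), extending its sum from $s_-<\gamma/M<s_+$ to all integers has a negligible effect. We apply Poisson summation. The zero mode is
$$\int_0^\infty(s/A)^re^{-A/s-Ls}\,ds=2s_*\Lambda^{-r}K_{r+1}(2\Lambda),$$
where $K_{r+1}$ is the modified Bessel function.

In the mode $\nu\ne0$, the constant $A$ in the exponent is replaced by $A+2\pi i\gamma\nu$. Rotate the $M$-contour by the angle $-\vartheta\operatorname{sgn}\nu$. For small fixed $\vartheta=\vartheta(B)>0$,
$$(A\cos\vartheta+2\pi\gamma|\nu|\sin\vartheta)\cos\vartheta\ge(1+c|\nu|)A .$$
So this mode is $O\big((L|\nu|)^Ce^{-2\Lambda\sqrt{1+c|\nu|}}\big)$, and the nonzero modes have a negligible sum.

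Proposition 7 and (5.2) now give
$$\widetilde Z_L=\frac{\sigma e^{2\zeta}s_*}{\pi\sinh\zeta}\Big(\sum_{r<N}\varrho_r\Lambda^{-r}K_{r+1}(2\Lambda)+O\big(\Lambda^{-N}K_1(2\Lambda)\big)\Big).$$
Insert the standard expansion
$$K_\nu(2\Lambda)=\sqrt{\frac{\pi}{4\Lambda}}\;e^{-2\Lambda}\Big(1+\frac{4\nu^2-1}{16\Lambda}+\cdots\Big).$$
This proves Theorem 1, with $\alpha_1=\frac3{16}+\varrho_1$.

In particular $\widetilde Z_L\ge L^{-C}e^{-2\Lambda}$. Since $e^{-\gamma}=e^{-\beta}-e^{-2\beta}$, Proposition 7 now gives Theorem 2. ∎

## 6. Proof of Theorem 3(a)

Assume $-C_0L^{-2/3}\le\kappa\le L^{-1/2}$. In this section,
$$m=\lfloor L^{2/5}\rfloor,\qquad s_0=L^{-13/15},\qquad Q=\{|\operatorname{Re}s|\le s_0,\ |\operatorname{Im}s|\le s_0\}.$$
Let $\mathcal C$ be the path from $s_0-is_0$ to $s_0+is_0$ along the bottom, left and top sides of $Q$.

### Step 1: the resolvent outside the square

We use the following Poincaré inequality. Suppose that $W\ge0$ on an interval of at least $l$ sites, and that its average over any $l$ consecutive sites is at least $cl^{-2}$. Then
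$$\sum|f(x+1)-f(x)|^2+\sum W|f|^2\ge c'l^{-2}\|f\|^2.\tag{6.1}$$
Indeed, for $x,x'$ in a block of length $l$, we have $|f(x')|^2\le2|f(x)|^2+2l\sum|\nabla f|^2$, with the sum taken over the block. Average over $x$ with weights $W$, and sum over $x'$. Then cover the interval by blocks, using each site at most twice.

**Lemma 8.** We have $\|J_m(s)^{-1}\|\le CL$ whenever $\operatorname{Re}s\le-s_0$, and whenever $|\operatorname{Re}s|\le s_0\le|\operatorname{Im}s|\le\pi$. In the first case, the same bound holds for every $J_{m'}$ with $m'\ge m$.

*Proof.* Write $\theta=\operatorname{Im}s$ and use (2.5).

If $\operatorname{Re}s\le-s_0$, then $\operatorname{Re}d_x-2\ge\kappa+\tau(1-e^{-(x+1)s_0})$. By (6.1) with $l\asymp s_0^{-1/3}$,
$$\operatorname{Re}J_{m'}\ge cs_0^{2/3}-C_0L^{-2/3}\ge1/L.$$

If $|\operatorname{Re}s|\le s_0\le|\theta|\le1/m$, then $\operatorname{Im}J_m$ is diagonal. Its entries have a common sign and modulus at least $cs_0$.

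If $|\operatorname{Re}s|\le s_0$ and $1/m\le|\theta|\le\pi$, then
$$\operatorname{Re}d_x-2\ge\tau\big(1-\cos((x+1)\theta)\big)-CL^{-7/15}.$$
By (2.6) and (6.1) with $l\asymp\sqrt m$, we get $\operatorname{Re}J_m\ge c/m-CL^{-7/15}\ge1/L$. ∎

### Step 2: comparison with the Airy equation

Let $Q'$ be $Q\setminus\{0\}$ slit along the positive axis, with both sides of the slit included. For $s\in Q'$ and real $x\ge0$, put
$$a=(-\tau s)^{1/3},\quad U(x)=\kappa+a^3x,\quad z(x)=U(x)/a^2,\quad v(x)=\mathrm{Ai}(z(x)),\quad w=-v'/v,$$
using the principal cube root. Then $v''=Uv$. If $\kappa<0$, we also remove from $Q'$ the disc $|s|<C_1/L$, with $C_1$ so large that $|z(0)|\le\frac12$ on $Q'$.

By symmetry, suppose that $\arg(-s)=-\vartheta$ with $\vartheta\in[0,\pi]$. If $\kappa\ge0$, then $z(x)=z(0)+ax$ lies in the sector $-\vartheta/3\le\arg z\le2\vartheta/3$. If $\kappa<0$, it lies within distance $\frac12$ of the ray $\arg z=-\vartheta/3$. In both cases $z(x)$ stays away from the zeros of $\mathrm{Ai}$ and $\mathrm{Ai}'$, which lie in $(-\infty,-1)$. The standard Airy asymptotics give
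$$|w|\asymp|a|+|U|^{1/2},\qquad w=az^{1/2}+\frac a{4z}+O(|a||z|^{-5/2})\quad\text{for large }|z|.\tag{6.2}$$

For large $|z|$ we have $\operatorname{Re}(az^{1/2})\ge0$. This follows from the location of $z$ and from $\operatorname{Im}(a^2z)=\operatorname{Im}U\le0$.

Suppose that $|z|$ is large and $\operatorname{Re}(a/z)<0$. Then $|a^3x|<|\kappa|$, so $|z|<2|z(0)|$. This forces $\kappa>0$ and $\operatorname{Re}U>0$. Hence $\operatorname{Re}(az^{1/2})\ge|a||z|^{1/2}/\sqrt2$, which dominates the second term in (6.2).

So in all cases $\operatorname{Re}w\ge-C|a|(1+|z|)^{-5/2}$. Integrating gives
$$|v(x')|\le C|v(x)|\qquad(0\le x\le x').\tag{6.3}$$
On $\mathcal C$ we have $\vartheta\le3\pi/4$ and $m|s|\gg|\kappa|$. So $\operatorname{Re}w\ge c(ms_0)^{1/2}$ on $[m/2,m]$, and
$$|v(m)/v(0)|\le Ce^{-cL^{1/6}}\qquad(s\in\mathcal C).\tag{6.4}$$

Put $k_0=|a|+|\kappa|^{1/2}$ and $k=k_0+(m|s|)^{1/2}$. Then $k_0\le CL^{-1/4}$ and $k\le CL^{-7/30}$. For $0\le x\le m$ we have $d_x=2+U(x+1)+O(k^4)$. Also $v''''=U^2v+2a^3v'=O(k^4|v|)$ on $[0,m+2]$. Taylor's formula gives
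$$d_xv(x+1)-v(x+2)-v(x)=O(k^4)\,v(x+1).\tag{6.5}$$

Let $g$ be the solution of the recurrence (1.3) with $g(m)=v(m+1)$ and $g(m+1)=v(m+2)$. Write $g(x)=v(x+1)h(x)$, and set
$$\Omega_x=v(x+1)v(x+2)\big(h(x+1)-h(x)\big).$$
Then $\Omega_m=0$, and $\Omega_x-\Omega_{x-1}$ is $g(x)$ times the left side of (6.5). By (6.3), $|h(x+1)-h(x)|\le Cmk^4\max|h|$. Since $m^2k^4\le CL^{-2/15}$, it follows that
$$h(x)=1+O(L^{-2/15})\quad(0\le x\le m+1),\qquad h(1)-h(0)=O(mk^4).\tag{6.6}$$

Define $\widehat F$ by $\sigma/\widehat F=d_0-2g(1)/g(0)$. We have $d_0=2+O(k_0^2)$ and $v(2)/v(1)=1-w(0)+O(k_0^2)$. Hence
$$\sigma/\widehat F=2w(0)+O(k_0^2+mk^4).$$
Moreover $|w(0)|\asymp k_0$, and $mk^4/k_0\le C(mk_0^3+m^3|s|^{5/3})\le CL^{-11/45}$. So $\widehat F$ is analytic inside $Q'$, continuous up to its boundary, and
$$\widehat F=\frac\sigma{2w(0)}\big(1+O(L^{-2/15})\big)=O(|s|^{-1/3}).\tag{6.7}$$

### Step 3: the imaginary part on the slit

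On the slit, $d_x$ and $U$ are real. Therefore $\operatorname{Im}\big(g(x+1)\overline{g(x)}\big)$ does not depend on $x$. Neither does $\operatorname{Im}(v'\bar v)$, which equals $-|v(0)|^2\operatorname{Im}w(0)$.

The function $t\mapsto\operatorname{Im}\big(v(m+1+t)\overline{v(m+1)}\big)$ solves $Y''=U(m+1+t)Y$. It vanishes at $t=0$, with derivative $\operatorname{Im}(v'\bar v)$. Its value at $t=1$ is thus $(1+O(k^2))\operatorname{Im}(v'\bar v)$. With (6.6) we get
$$\operatorname{Im}(\sigma/\widehat F)=2\operatorname{Im}w(0)\,\big(1+O(L^{-2/15})\big).$$

On the upper side of the slit, $v$ is a multiple of $(\mathrm{Bi}+i\,\mathrm{Ai})\big(U/(\tau s)^{2/3}\big)$. Using (6.7) and $\mathrm{Ai}\,\mathrm{Bi}'-\mathrm{Ai}'\,\mathrm{Bi}=1/\pi$, we obtain
$$\operatorname{Im}\widehat F(s+i0)=\frac{\sigma\,(\tau s)^{-1/3}}{2\pi\,\mathcal N\big(\kappa(\tau s)^{-2/3}\big)}\big(1+O(L^{-2/15})\big).\tag{6.8}$$
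This error is relative, however small the right side may be.

### Step 4: extracting the coefficient

At $s=-s_0$, all the $P_x$ are positive, because $J_{m'}$ is positive definite. The numbers $g(0),\dots,g(m)$ and $\widehat F$ are positive too. The Wronskian identity gives $P_mg(m-1)\ge\sigma g(0)/(2\widehat F)$. By (6.4), $P_m(-s_0)\ge e^{cL^{1/6}}$.

By (2.3), by (2.4) with $i=j=m$ for $J_{m'}$, and by Lemma 8,
$$0\le\widetilde Z_L-[q^L]F_m\le e^{s_0L}\sum_{x\ge m}D_x(-s_0)\le\frac{CL\,e^{s_0L}}{P_m(-s_0)^2}\le e^{-cL^{1/6}}.$$
Here we used $s_0L=L^{2/15}\ll L^{1/6}$.

By (2.4), $F_m=\frac\sigma2J_m^{-1}(0,0)$ and $1/P_m=J_m^{-1}(0,m-1)$. Lemma 8 lets us compute $[q^L]F_m$ along the segment from $s_0-i\pi$ to $s_0+i\pi$, with its middle part replaced by $\mathcal C$. The two remaining vertical pieces contribute $O(Le^{-s_0L})$.

On $\mathcal C$, equations (2.2) and (6.4) and Lemma 8 give
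$$\widehat F-F_m=\widehat F\,\frac{g(m)}{g(0)P_m}=O\big(e^{-cL^{1/6}}\big).$$
Consequently
$$\widetilde Z_L=\frac1{2\pi i}\int_{\mathcal C}\widehat Fe^{-sL}\,ds+O\big(Le^{-L^{2/15}}\big).\tag{6.9}$$
Now deform $\mathcal C$ within $Q'$ onto the slit. The right side of $Q$ contributes an amount that is absorbed in the error of (6.9). Put $\lambda=\kappa(L/\tau)^{2/3}$.

*Case $\kappa\ge0$.* By (6.7), the origin contributes nothing. So the integral becomes
$$\frac1\pi\int_0^{s_0}\operatorname{Im}\widehat F(s+i0)\,e^{-sL}\,ds.$$
Insert (6.8) and substitute $t=sL$. Since $\mathcal N$ is bounded below, the integral can be extended to infinity within the error of (6.9). This gives the stated main term, with relative error $O(L^{-2/15})$.

By (7.1) below, $\Phi(\lambda)\ge ce^{-CL^{1/8}}$. Since $1/8<2/15$, the additive error is absorbed.

*Case $\kappa<0$.* The deformed contour now includes the circle $|s|=C_1/L$, traversed clockwise. By (6.7), replacing $\widehat F$ by $\sigma/(2w(0))$ costs $O(L^{-2/3-2/15})$. This is acceptable, because $\lambda$ is bounded and so $\Phi(\lambda)\ge c$.

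The function
$$\frac1{w(0)}=-\frac{\mathrm{Ai}(\kappa/a^2)}{a\,\mathrm{Ai}'(\kappa/a^2)}$$
has poles at $s=-|\kappa/a_k'|^{3/2}/\tau$, with residues $-3|\kappa|/(2\tau|a_k'|^3)$.

Shrink the circle to the origin through radii for which $-|\kappa/a^2|$ is a zero of $\mathrm{Ai}$. On these circles $\mathrm{Ai}/\mathrm{Ai}'$ is uniformly bounded, by the standard asymptotics, so their contributions tend to $0$. The slit gives the integral in the definition of $\Phi$, and the residues give the series. ∎

## 7. Proofs of Theorem 3(b) and Corollary 4

For $x\ge1$ we have $\mathcal N(x)^{-1}=\pi x^{-1/2}e^{-4x^{3/2}/3}(1+O(x^{-3/2}))$. Insert this into the definition of $\Phi$ for $t\le\lambda^{3/2}$. The remaining range contributes $O(e^{-\lambda^{3/2}})$. As $\lambda\to+\infty$, we obtain
$$\Phi(\lambda)=\sqrt{\frac{\Lambda_\lambda}{\pi\lambda}}\;e^{-2\Lambda_\lambda}\big(1+O(1/\Lambda_\lambda)\big),\qquad \Lambda_\lambda^2=\tfrac43\lambda^{3/2}.\tag{7.1}$$
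For $\lambda=(3AL/4)^{2/3}$ we have $\Lambda_\lambda=\Lambda$.

If $\kappa\ge L^{-1/2}$, then $\Lambda\ge cL^{1/8}$. In this range, Theorem 3(b) follows from (7.1) and Theorem 1 with $N=1$.

If $0\le\kappa\le L^{-1/2}$, we use Theorem 3(a). By (1.2), the prefactors in (a) and (b) have ratio $1+O(\sqrt\kappa)$, and the arguments of $\Phi$ differ by a factor $1+O(\kappa)$. It remains to bound the effect of this factor.

The substitution $t\to lt$ shows that $\Theta(l)=l^{-2/3}\Phi(l^{2/3})$ is the Laplace transform of a positive measure. So $\Theta$ is decreasing and log-convex. With (7.1),
$$0\le-\frac{l\,\Theta'(l)}{\Theta(l)}\le2\log\frac{\Theta(l/2)}{\Theta(l)}\le C(1+\sqrt l).$$
Here $\sqrt l=\lambda^{3/4}\le CL^{1/8}$. Hence the two values of $\Phi$ have ratio $1+O(L^{-3/8})$. This proves Theorem 3(b). ∎

For Corollary 4, use Theorem 1 when $\kappa\ge L^{-1/2}$. Otherwise $L^{-1/8}\le C/\Lambda$, and the first claim follows from Theorem 3(b) and (7.1). If $\Lambda\to0$, Theorem 3(b) shows that the ratio of $\widetilde Z_L$ to the main term of (1.1) is of order $\Lambda^{1/6}$, which tends to $0$. ∎
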